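\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\att}{att}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Ht}{\widetilde H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\EE}{\mathbb E}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Delta operators on the interval $0\le q\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
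\maketitle

\begin{abstract}
Romero gave a positive expansion of $\Delta_{e_k}e_n$ at $q=1$ in the elementary basis. We remove the specialization. The Hall--Littlewood functions $P_\gamma$ and $W_\lambda=\omega Q'_\lambda$ reduce to $m_\gamma$ and $e_\lambda$ at $q=1$. For every partition $\gamma$ we give a subtraction-free formula for $\Delta_{P_\gamma}e_n$ and $\Delta'_{P_\gamma}e_n$ in the basis $\{W_\lambda\}$, and deduce that the coefficients lie in $\mathbb N[q,1-q,t]$. For $\Delta_{e_k}e_n$ we also give a formula that reduces to Romero's term by term. The interval $0\le q\le1$ is the largest on which this positivity holds.
\end{abstract}

\section{Introduction}

The operators $\Delta_F$ of Bergeron, Garsia, Haiman and Tesler \cite{BGHT} are diagonal in the modified Macdonald basis. They extend the operator $\nabla$, which gives the Frobenius characteristic $\nabla e_n=\Delta_{e_n}e_n$ of the diagonal coinvariants \cite{Haiman}. The Delta Conjecture of Haglund, Remmel and Wilson \cite{HRW} predicts the monomial expansion of $\Delta_{e_k}e_n$. Romero \cite{Romero} settled the case $q=1$ by finding an expansion in the elementary basis. Let $\mathcal M^\lambda_k$ consist of the lists $s=((a_1,b_1),\dots,(a_{k+1},b_{k+1}))$ of pairs of nonnegative integers in which $a_1=0$, $a_{i+1}<a_i+b_i$, and the nonzero $b_i$ rearrange to $\lambda$. With $\rho(s)=\sum a_i$, his theorem is
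\begin{equation}\label{romero}
\Delta_{e_k}e_n\Big|_{q=1}=\sum_{\lambda\vdash n}e_\lambda\sum_{s\in\mathcal M_k^\lambda}t^{\rho(s)}.
\end{equation}

The conjecture has since been proved, in its rise version by D'Adderio and Mellit \cite{DM} and by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}, and in its valley version by Bai, Gu, Lin, Qiu and Zhang \cite{Theta}. These theorems give monomial expansions. Expansions as fine as \eqref{romero} have been found for general Delta operators at special values of the parameters. Iraci and Romero \cite{IR} extended \eqref{romero} to a family containing every $\Delta_{m_\gamma}e_n|_{q=1}$. Haglund, Rhoades and Shimozono \cite{HRS} expanded $\Delta'_{s_\gamma}e_n|_{t=0}$ positively in Hall--Littlewood functions, and by symmetry this gives a Schur expansion at $q=0$. For $q\ge1$, the function $\Delta_{e_k}e_n$ is still $e$-positive, by D'Adderio's theorem on LLT polynomials \cite{DAdderio}. For $q<1$ it is not, since $\nabla e_2=e_{11}+(q+t-1)e_2$.

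In this paper we fill the interval between $q=0$ and $q=1$ by letting the bases move with $q$. Let $P_\lambda$ be the Hall--Littlewood function with parameter $q$, let $Q'_\lambda$ be the dual basis, and put
$$W_\lambda=\omega Q'_\lambda .$$
This is the $q$-Whittaker function, usually indexed by $\lambda'$. The pair $(P_\lambda,W_\lambda)$ is $(m_\lambda,e_\lambda)$ at $q=1$ and $(s_\lambda,s_{\lambda'})$ at $q=0$. Moreover $P_{1^k}=e_k$ for all $q$. Our main result is the following.

\begin{theorem}\label{main}
For every $n\ge1$ and every partition $\gamma$, the coefficients of $\Delta'_{P_\gamma}e_n$ and of $\Delta_{P_\gamma}e_n$ in the basis $\{W_\lambda\}$ are finite sums of terms $q^a(1-q)^bt^c$ with $a,b,c\ge0$. The same holds with $P_\gamma$ replaced by any sum of Schur functions.
\end{theorem}

At $q=1$ this is the $e$-positivity of $\Delta_{m_\gamma}e_n$ from \cite{Romero,IR}. At $q=0$ it is the Schur positivity that follows from \cite{HRS}. The theorem comes from an explicit formula, Theorem~\ref{formula}, which is built on the following process.

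A \emph{board} is a sequence of integers $\eta=(\eta_1,\dots,\eta_n)$ with $0\le\eta_i<i$, in which some of the indices with $\eta_i>0$ are declared \emph{linked}. A \emph{run} on $\eta$ writes a word $r_1\cdots r_n$ from left to right. Step $i$ is as follows.
\begin{enumerate}
\item If $i$ is linked, set $\kappa=r_{\eta_i}$ and replace $r_{\eta_i}$ by $0$. Otherwise set $\kappa=0$.
\item Visit $j=\eta_i,\eta_i-1,\dots,1$ in turn. Whenever $r_j>\kappa$, either \emph{pass}, doing nothing, or \emph{bump}, exchanging the values of $r_j$ and $\kappa$.
\item Set $r_i=\kappa+1$.
\end{enumerate}
The nonzero letters of the final word form the partition $\sh(R)$ of the run $R$. Its weight is $\wt(R)=q^{\#\text{passes}}(1-q)^{\#\text{bumps}}$.

A list $s$ of pairs $(a_i,b_i)$ has a board. Fix a small $\epsilon>0$, and call the numbers $a_i+i\epsilon+x$, for integers $0\le x<b_i$, the \emph{cells} of $s$. Sort them as $j_1<\dots<j_n$. Let $\eta_i$ be the number of cells that are at most $j_i-1$, and declare $i$ linked when $j_i-1$ is a cell. Put $\att(s)=\sum_i(i-1-\eta_i)$ and $n(\mu)=\sum_i(i-1)\mu_i$.

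\begin{theorem}\label{ek}
For $1\le k\le n$, with $R$ ranging over the runs on the board of $s$,
$$\Delta_{e_k}e_n=\sum_{\lambda\vdash n}\ \sum_{s\in\mathcal M^\lambda_k}t^{\rho(s)}\sum_R q^{\att(s)-n(\sh R)}\wt(R)\,W_{\sh R}.$$
\end{theorem}

At $q=1$ only the run without bumps survives. It has shape $\lambda$, so we recover \eqref{romero} term by term. For example, $s=((0,2),(1,2))$ has the board $(0,1,1,3)$ with $2$ and $4$ linked. It contributes $t\,(W_{22}+(1-q)W_{31})$.

Theorem~\ref{ek} is a short consequence of the rise Delta theorem and an expansion of LLT polynomials. The work lies in Theorem~\ref{main}, whose proof does not use the Delta theorem. We count vector bundles over a field with $q$ elements, using a theorem of Mellit \cite{Mellit} as Carlsson and Mellit did for $\nabla$ \cite{CM}. We then recognize the answer as a count over a field with $1/q$ elements. In that second count, $\lambda$ and $\gamma$ both become Jordan types.

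We proceed in this order. After fixing notation, we show that runs compute the Jordan types of random matrices, and we prove Theorem~\ref{ek}. Next we derive a series for all the $\Delta_{P_\gamma}e_n$ at once. We separate its two alphabets and evaluate its terms, which proves Theorem~\ref{main}. The last section shows that the interval cannot be enlarged, and that $e_n$ cannot be replaced by an arbitrary $W_\mu$.

\section{Definitions and Formulations}

We use plethystic notation as in \cite{Haglund}. Put $M=(1-q)(1-t)$, $\Omega[Z]=\sum_rh_r[Z]$, $(u;q)_r=\prod_{i=0}^{r-1}(1-uq^i)$ and $(q)_r=(q;q)_r$. Writing $a,l,a',l'$ for the arm, leg, coarm and coleg of a cell of $\mu$, set
$$B_\mu=\sum q^{a'}t^{l'},\qquad \Pi_\mu(u)=\prod_{(a',l')\ne(0,0)}(1-uq^{a'}t^{l'}),\qquad w_\mu=\prod(q^a-t^{l+1})(t^l-q^{a+1}),$$
and $\Pi_\mu=\Pi_\mu(1)$. The operators $\Delta_F$ and $\Delta'_F$ multiply $\Ht_\mu$ by $F[B_\mu]$ and $F[B_\mu-1]$ respectively. We need four standard identities, valid for nonempty partitions \cite[Chapter 2]{Haglund}:
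\begin{gather}
e_n=\sum_{\nu\vdash n}\frac{MB_\nu\Pi_\nu}{w_\nu}\Ht_\nu,\qquad
e_m\Big[\frac{YZ}M\Big]=\sum_{\mu\vdash m}\frac{\Ht_\mu[Y]\Ht_\mu[Z]}{w_\mu},\label{mac1}\\
\Pi_\mu\Ht_\nu[MB_\mu]=\Pi_\nu\Ht_\mu[MB_\nu],\qquad
\langle\Ht_\mu,e_rh_{|\mu|-r}\rangle=e_r[B_\mu].\label{mac2}
\end{gather}

Fix $n\ge1$. Our object of study is the pair of series
$$\Phi=\sum_\gamma Q'_\gamma[Y]\,(\Delta_{P_\gamma}e_n)[X],\qquad \Phi'=\sum_\gamma Q'_\gamma[Y]\,(\Delta'_{P_\gamma}e_n)[X].$$
The Cauchy identity $\sum_\gamma Q'_\gamma[Y]P_\gamma[Z]=\Omega[YZ]$ gives $\Phi=\Omega[Y]\Phi'$. Now define
$$K_m[X,Y]=\sum_{\mu\vdash m}\frac{M\Pi_\mu}{w_\mu}\,e_n[XB_\mu]\,(\omega\Ht_\mu)[Y].$$
Expand $e_n[XB_\mu]$ by \eqref{mac1}, apply the first identity in \eqref{mac2}, and sum over $\mu$. This gives $K_m=\sum_{\nu\vdash n}M\Pi_\nu w_\nu^{-1}\Ht_\nu[X]\,h_m[YB_\nu]$. The coefficient of $y_0$ in $h_m[(y_0+Y)B_\nu]$ is $B_\nu h_{m-1}[YB_\nu]$, so
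\begin{equation}\label{dual}
\Phi=\sum_{m\ge1}[y_0^1]\,K_m[X,y_0+Y].
\end{equation}

Next let $N$ be an endomorphism of a finite-dimensional space $V$ over $\mathbb F_p$, where $p$ is any prime power. Define $F_N[Y]=\sum y_1^{d_1}y_2^{d_2}\cdots$, summed over the $N$-stable flags $0=V_0\subseteq V_1\subseteq\cdots$ ending at $V$, with $d_i=\dim V_i/V_{i-1}$. Suppose that $N$ is nilpotent with Jordan blocks of sizes $\lambda$. The theory of the Hall algebra (\cite[III.3]{Macdonald}, \cite[Section 2]{Mellit}) gives
\begin{equation}\label{hall}
F_N=p^{n(\lambda)}Q'_\lambda\big|_{q=1/p}=\Ht_{\lambda'}[Y;p,0],\qquad
\omega F_N=\sum_{NV_i\subseteq V_{i-1}}\ \prod_ip^{\binom{d_i}2}y_i^{d_i}.
\end{equation}
If $g$ is invertible then $F_{N\oplus g}=F_NF_g$. If $G$ is a parabolic subgroup of $GL(V)$ with block sizes $z_0,z_1,\dots$, then Burnside's lemma and the Bruhat decomposition give
\begin{equation}\label{burnside}
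\frac1{|G|}\sum_{g\in G}F_g=h_{z_0}h_{z_1}\cdots.
\end{equation}

We will use the following fact twice. It is a form of the factorization theorem for $q$-rook numbers; see \cite{rook}.

\begin{proposition}\label{ferrers}
Let $\eta_1\le\dots\le\eta_m$. Let $D$ be a random matrix over $\mathbb F_p$ with $m$ independent columns, the $i$-th being uniform among the vectors supported in the first $\eta_i$ rows. Then
$$\EE\,(u;p)_{\dim\ker D}=\prod_{i=1}^m(1-up^{\,i-1-\eta_i}).$$
\end{proposition}

\begin{proof}
Take $u=p^{-b}$ with $b\ge m$, and append $b$ uniformly random rows to $D$. Both sides are the probability that the new matrix is injective. For the left side, restrict the new rows to $\ker D$. For the right side, reveal the columns in order. Both sides are polynomials in $u$, so they are equal.
\end{proof}

\section{The bumping process}

For a board $\eta$ put
$$\cJ_\eta=\sum_R\wt(R)\,q^{-n(\sh R)}Q'_{\sh R}.$$
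In this section $q=1/p$, and $V_i$ is the span of the first $i$ coordinate vectors $v_1,\dots,v_i$ over $\mathbb F_p$. Following the Jordan type of a triangular matrix one column at a time is a classical idea of Kirillov and Borodin; see \cite{Yip}. We need a version in which the column heights need not increase.

\begin{proposition}\label{bump}
Let $N$ be a random strictly upper triangular matrix. Suppose that, given the first $i-1$ columns and modulo their span, column $i$ is distributed like a uniform vector of $V_{\eta_i}\setminus V_{\eta_i-1}$ if $i$ is linked, and of $V_{\eta_i}$ otherwise. Then $\EE F_N=\cJ_\eta$.
\end{proposition}

\begin{proof}
Let $U_i=V_i/NV_i$, and let $U_i^r$ be the image in $U_i$ of $V_i\cap\ker N^r$. The dimension of $U^r_i$ is the number of Jordan blocks of $N|_{V_i}$ of size at most $r$. We construct a word $r_1\cdots r_i$ and a basis $\{\xi_j:r_j>0\}$ of $U_i$ which is \emph{adapted}, in the following sense. The image of each $V_h$ is spanned by the $\xi_j$ with $j\le h$, and each $U_i^r$ is spanned by the $\xi_j$ with $r_j\le r$. The nonzero letters of the word then form the Jordan type. By \eqref{hall}, it suffices to show that the word evolves as a run, with $\wt(R)$ as its probability.

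Write the class of column $i$ in $U_{i-1}$ as $\xi=\sum_{j\le\eta_i}c_j\xi_j$. The $c_j$ are independent and uniform, except that $c_{\eta_i}$ is uniform among nonzero scalars when $i$ is linked and $r_{\eta_i}>0$. Let $j_1>\dots>j_b$ be the indices $j$ such that $c_j\ne0$ and $r_j>r_{j'}$ for all $j'>j$ with $c_{j'}\ne0$. These are distributed as the places where step $i$ picks up a positive letter, by a link or a bump. Indeed, a coefficient vanishes with probability $q$.

Replace $\xi_{j_a}$ by $\sum_{j_{a+1}<j\le j_a}c_j\xi_j$, where $j_{b+1}=0$. The basis remains adapted, and now $\xi=\xi_{j_1}+\dots+\xi_{j_b}$ with $r_{j_1}<\dots<r_{j_b}$. In $U_{i-1}/\langle\xi\rangle$ consider the vectors
$$\xi_{j_1}+\dots+\xi_{j_{a-1}}=-(\xi_{j_a}+\dots+\xi_{j_b})\qquad(2\le a\le b).$$
Give such a vector the index $j_a$ and the letter $r_{j_{a-1}}$. Together with the other $\xi_j$, these vectors form a basis adapted to the images of both filtrations. So $r_{j_1}$ becomes $0$ and $r_{j_a}$ becomes $r_{j_{a-1}}$, as in the run.

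Since $NV_i\subseteq V_{i-1}$, the space $U_{i-1}/\langle\xi\rangle$ is a hyperplane of $U_i$, and it meets $U^r_i$ in the image of $U^r_{i-1}$. Some vector of $v_i+V_{i-1}$ is killed by $N^r$ exactly when $\xi\in U_{i-1}^{r-1}$. The least such $r$ is $r_{j_b}+1$, or $1$ if $b=0$. This is $\kappa+1$. We take for $\xi_i$ the class of such a vector.
\end{proof}

A \emph{labelling} of a list $s$ assigns a positive integer $g(j)$ to each cell $j$, with $g(j)<g(j+1)$ whenever $j$ and $j+1$ are both cells. Let $\dinv(g)$ count the pairs of cells $j<j'<j+1$ with $g(j)<g(j')$. Then
$$\cL_s[X]=\sum_gq^{\dinv(g)}\prod_jx_{g(j)}$$
is a vertical-strip LLT polynomial. The relation between these polynomials and triangular matrices is due to Gagnon \cite{Gagnon}, and related Hall--Littlewood expansions appear in \cite{BMRS,GMRWW}. We include a proof of the form we need.

\begin{proposition}\label{llt}
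If $\eta$ is the board of $s$, then $\cL_s=q^{\att(s)}\,\omega\cJ_\eta$.
\end{proposition}

\begin{proof}
It suffices to take $q=1/p$. Let $N$ be uniform among the matrices such that $NV_i\subseteq V_{\eta_i}$ for all $i$, and $NV_i\not\subseteq V_{\eta_i-1}$ for linked $i$. This set is stable under conjugation by the upper triangular group. Here $\eta$ is weakly increasing, and $\eta_{i-1}<\eta_i$ for linked $i$. Hence Proposition~\ref{bump} applies.

We compute $\EE\,\omega F_N$ from \eqref{hall}. Each orbit of flags under the upper triangular group contains one coordinate flag, which is given by a word $g_1\cdots g_n$. The size of the orbit, times $\prod p^{\binom{d_i}2}$, is $p$ to the number of pairs $i<i'$ with $g_i\ge g_{i'}$. The matrix $N$ lowers this flag when its entries at all such pairs vanish. That is impossible unless $g$ is a labelling. For a labelling it has probability $q$ to the number of such pairs with $i\le\eta_{i'}$. So $g$ contributes $p^{\att(s)-\dinv(g)}$.
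\end{proof}

\begin{proof}[Proof of Theorem~\ref{ek}]
Let $D$ be a Dyck path with area sequence $\alpha$. Let $\cL_D$ be the LLT polynomial of the list of its vertical segments, each recorded by its starting diagonal and its length. The rise Delta theorem \cite{DM,BHMPS} states that
$$\Delta_{e_k}e_n=\sum_Dt^{\area(D)}\cL_D\cdot[u^{n-k}]\,(1+u)\prod_{\alpha_i>\alpha_{i-1}}(1+ut^{-\alpha_i}).$$
The bijection of \cite[Theorem 2]{Romero} matches the terms of this sum with the lists $s\in\bigcup_\lambda\mathcal M^\lambda_k$. It carries the power of $t$ to $\rho(s)$, and the pairs of $s$ with $b_i>0$ are the vertical segments of $D$ in order. Hence $\Delta_{e_k}e_n=\sum_st^{\rho(s)}\cL_s$, and Proposition~\ref{llt} applies.
\end{proof}

\section{A series for the Delta operators}

Fix $d\ge1$ and $X=x_1+\dots+x_l$. A \emph{position} is a number $j=\ell+c/d$, with \emph{level} $\ell\ge0$ and \emph{colour} $0\le c<d$. A \emph{state} $A$ is a finite multiset of positions, thought of as particles. Let $A(j)$ be the multiplicity of $j$, and put
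$$(q)_A=\prod_j(q)_{A(j)},\qquad y^A=\prod_j(t^\ell y_c)^{A(j)}.$$
A \emph{move} sends $r_j\le A(j)$ particles from $j$ to $j+1$, for all $j$ at once. With $r=\sum r_j$, its weight is
\begin{equation}\label{move}
x^rq^{\binom r2}\cdot q^{\sum_{j<j'}r_j(A(j')-r_{j'})}\prod_j\qbin{A(j)}{r_j}_q .
\end{equation}
Let $\cT(A,A')$ be the total weight of the sequences of $l$ moves from $A$ to $A'$, where move $i$ uses $x=x_i$. We consider only pairs $(A,A')$ for which this is nonzero and has degree $n$. Summing over particles, define
$$\delta(A,A')=\sum_{j\in A,\ j'\in A'}\max(0,\lceil j-j'\rceil),\qquad \cL(A,A')=q^{\delta(A,A')-\delta(A,A)}\,\cT(A,A').$$
Let $f(j)\ge0$ be the number of particles of $A$ below $j$ minus the number of particles of $A'$ below $j$.

\begin{proposition}\label{states}
\begin{enumerate}
\item If the particles have distinct colours, then $\cL(A,A')$ is the LLT polynomial whose cells are the positions vacated between $A$ and $A'$.
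\item Suppose $A'$ has no particle above level $T$, and let $Z$ be the part of $A$ on level $T$. Then $\cL(A,A')=\cL(A-Z,A'-Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
When a particle goes from $j$ to $j+1$, the quantity $\delta(A,\cdot)$ drops by the number of particles of the initial state $A$ above $j$.

For the first claim, label the cell $j$ by the index of the move that vacates it. In \eqref{move} this cell contributes $q$ for each particle that is above $j$ just before that move. Such a particle either started above $j$, or has vacated a cell in $(j-1,j)$ with a smaller label. The first kind cancels against $\delta$, and the second kind is counted by $\dinv$.

For the second claim, the particles of $Z$ never move. They multiply $\cT$ by $q^{n|Z|}$ and lower $\delta(A,A')-\delta(A,A)$ by $n|Z|$.
\end{proof}

We now use the genus zero case of Mellit's formula \cite[Section 5]{Mellit}. For distinct rational points $o_i$ of $\mathbb P^1$ over $\mathbb F_q$, it states that
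\begin{equation}\label{mellit}
\sum_{\cE}\frac{t^{-\deg\cE}}{|\Aut\cE|}\sum_{\theta}\prod_iF_{\theta(o_i)}[X_i]=(-1)^m\sum_{\mu\vdash m}\frac{\prod_i\Ht_\mu[X_i]}{w_\mu}.
\end{equation}
Here $\cE$ runs over the isomorphism classes of bundles $\cO(-a_1)\oplus\dots\oplus\cO(-a_m)$ with all $a_i\ge0$, and $\theta$ runs over the nilpotent endomorphisms of $\cE$.

\begin{proposition}\label{series}
With $A$ and $A'$ ranging over states of $m$ particles,
$$\sum_{\mu\vdash m}\frac{(1-u)\Pi_\mu(u)}{w_\mu}\,e_n[XB_\mu]\,(\omega\Ht_\mu)[y_0+\dots+y_{d-1}]
=\sum_{A,A'}\frac{y^A}{(q)_A}\,\cL(A,A')\prod_j(uq^{f(j)};q)_{A(j)}.$$
\end{proposition}

\begin{proof}
Both sides are power series in $t$ whose coefficients are rational in $q$. So we may assume that $q$ is a large prime power. Use \eqref{mellit} with points $\infty,o_0,o_1,\dots,o_l$. At $\infty$ apply $\omega$. At $o_i$ apply the functional $G\mapsto\sum_rx_i^r\langle G,e_rh_{m-r}\rangle$, with $x_0=-u$. By \eqref{mac2}, the part of degree $n$ in $X$ on the right of \eqref{mellit} becomes $(-1)^m$ times the left side of the proposition.

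By \eqref{mac2} and \eqref{hall}, the same functional sends $F_N$ to
$$(-x_i;q)_{\dim\ker N}=\sum_{U\supseteq\operatorname{im}N}q^{\binom r2}x_i^r,\qquad r=\operatorname{codim}U .$$
So on the left of \eqref{mellit} we are counting the following data:
\begin{enumerate}
\item a bundle $\cE$ with a flag at $\infty$, whose steps have dimensions $m_0,\dots,m_{d-1}$, with weight $\prod_cq^{\binom{m_c}2}y_c^{m_c}$;
\item subspaces $U_i\subseteq\cE(o_i)$ for $1\le i\le l$, which define the subsheaf $\cE'$ of sections with values in the $U_i$;
\item a map $\theta:\cE\to\cE'$ that lowers the flag at $\infty$, with weight $(u;q)_{\dim\ker\theta(o_0)}$.
\end{enumerate}
Such a $\theta$ is automatically nilpotent, because its characteristic polynomial is constant on $\mathbb P^1$.

The group $\Aut\cE$ acts on $\cE(\infty)$ through a parabolic subgroup. By the Bruhat decomposition, a flagged bundle is therefore a sum of line bundles $\cO(-\ell)$, each assigned to a step $c$ of the flag. Thus flagged bundles correspond to states $A$. From position $j$ to position $j'$, the maps preserving the flag form a space of dimension $\max(0,\lfloor j-j'\rfloor+1)$. Those lowering it form a space of dimension $\max(0,\lceil j-j'\rceil)$. The automorphism group of the flagged bundle consequently has order
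$$q^{\delta(A,A)+\sum_c\binom{m_c}2+\sum_j\binom{A(j)+1}2}\prod_j(q^{-1};q^{-1})_{A(j)}=(-1)^mq^{\delta(A,A)+\sum_c\binom{m_c}2}(q)_A .$$

This group acts on $\cE(o_1)$ through the full stabilizer of the increasing filtration by position. So $U_1$ may be taken to be a coordinate subspace. The modification at $o_1$ then moves each summand outside $U_1$ from $j$ to $j+1$. The number of subspaces giving a prescribed move, times $x_1^rq^{\binom r2}$, is \eqref{move}. Repeating this at $o_2,\dots,o_l$, we find that the subsheaves $\cE'$ with state $A'$ have total weight $\cT(A,A')$.

For each of them there are $q^{\delta(A,A')}$ maps $\theta$. For uniform $\theta$, the matrix $\theta(o_0)$ has independent uniform entries at the pairs $j\in A$, $j'\in A'$ with $j'<j$, and zeros elsewhere. Proposition~\ref{ferrers} gives the last product.
\end{proof}

Call $(A,A')$ \emph{rooted} if $A$ has exactly one particle of colour $0$, called the root, and it is at position $0$. From now on $Y=y_1+\dots+y_{d-1}$, and for rooted pairs we omit the root from $y^A$ and $(q)_A$. Let $f_\ell=f(\ell+1)$, the number of particles that pass from level $\ell$ to level $\ell+1$. A rooted pair is \emph{connected of height $T\ge1$} if the root moves, $A'$ has no particle above level $T$, and $f_\ell\ge1$ for $0\le\ell<T$. This forces $T\le n$. For a given $T$ put
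$$(u_\ell,\tau_\ell)=(1,t^\ell)\quad(\ell<T),\qquad(u_T,\tau_T)=(q,t^T/q).$$

\begin{proposition}\label{rooted}
We have $\Phi=\sum_{T\ge1}\Phi_T/\Omega[\tau_TY]$, where
$$\Phi_T=\sum_{A,A'}\frac{\cL(A,A')}{(q)_A}\prod_{j=\ell+c/d>0}(u_\ell q^{f(j)};q)_{A(j)}\,(\tau_\ell y_c)^{A(j)}$$
is summed over the connected pairs of height $T$, with any number of particles.
\end{proposition}

\begin{proof}
The lowest particle of $A$ has $f=0$, so we may divide Proposition~\ref{series} by $1-u$ and set $u=1$. This expresses $S=K_m/M$ as a sum over pairs. Let $S_0$ be the part of the sum in which $0\in A$. Translating all positions by $1/d$ changes only $y^A$, so $S-S_0=S(y_1,\dots,y_{d-1},ty_0)$. Since $S$ is symmetric in the $y_c$, we get $[y_0^1]S_0=(1-t)[y_0^1]S$. The root contributes a factor $1-q$ to $(q)_A$. Hence \eqref{dual} gives
\begin{equation}\label{star}
\Phi=\sum_{(A,A')\text{ rooted}}y^A\,\cL(A,A')\prod_{j>0}\frac{(q^{f(j)};q)_{A(j)}}{(q)_{A(j)}} .
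\end{equation}

A term vanishes if $f(j)=0$ at a particle $j>0$ of $A$. If the root does not move, this happens at the next particle. If $f_\ell=0$ and $A'$ has a particle above level $\ell$, it happens at the first particle of $A$ above level $\ell$. So only connected pairs contribute.

For pairs of height $T$, sum first over the part $Z$ of $A$ on level $T$, keeping $A-Z$ and $A'-Z$ fixed. The function $f$ does not depend on $Z$, and neither does $\cL$, by Proposition~\ref{states}. Put $y=t^Ty_c$ and $f=f(j)$. By the $q$-binomial theorem, the position $j=T+c/d$ contributes
$$\sum_{r\ge0}\frac{(q^f;q)_r}{(q)_r}y^r=\frac1{(y;q)_f}=\Big(1-\frac yq\Big)\sum_{r\ge0}\frac{(q^{f+1};q)_r}{(q)_r}\Big(\frac yq\Big)^r .$$
The product of the factors $1-y/q$ over all colours $c\ge1$ is $1/\Omega[\tau_TY]$.
\end{proof}

\section{Separating the two alphabets}

In $\Phi_T$ the colours carry the alphabet $Y$, but they also enter $\cL(A,A')$. We now remove this dependence.

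A \emph{skeleton} is a list $\sigma=((a_0,b_0),\dots,(a_r,b_r))$ of pairs of integers such that
\begin{enumerate}
\item $a_0=0$ and $a_1\ge\dots\ge a_r\ge0$;
\item all $b_i\ge1$, and $\sum b_i=n$;
\item $f_\ell=\#\{i:a_i\le\ell<a_i+b_i\}$ is positive for $0\le\ell<T$, where $T=\max(a_i+b_i)$ is the \emph{height} of $\sigma$.
\end{enumerate}
Put $\alpha_\ell=\#\{i\ge1:a_i=\ell\}$. Put $\beta_\ell=f_\ell-1$ for $\ell<T$, and $\beta_T=0$.

For $z=(z_0,\dots,z_T)\in\mathbb N^{T+1}$, the \emph{intervals} of $(\sigma,z)$ are the $[a_i,a_i+b_i]$ with $i\ge1$, together with $z_\ell$ copies of each \emph{point} $[\ell,\ell]$. Let $q=1/p$, and let $V$ be the $\mathbb F_p$-space with these intervals as a basis. Let $\cF^\ell$ be spanned by the intervals with left endpoint at least $\ell$, and $\cG^\ell$ by those with right endpoint at least $\ell$. Define
$$\cN_{\sigma,z}=\{N\in\operatorname{End}V: N\cG^\ell\subseteq\cF^\ell\text{ for all }\ell\}.$$
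Each $N\in\cN_{\sigma,z}$ induces maps $N_\ell:\cG^\ell/\cG^{\ell+1}\to\cF^\ell/\cF^{\ell+1}$, and we set
$$\phi(N)=\prod_{\ell=0}^T(q^{\beta_\ell};p)_{\dim\coker N_\ell}.$$
Factor $\ell$ is the probability that $N_\ell$ becomes surjective when $\beta_\ell$ random columns are appended. In particular $\phi\ge0$. The change at level $T$ in Proposition~\ref{rooted} was made so that $\beta_T$ is $0$ and not $-1$.

\begin{proposition}\label{separate}
For $q=1/p$, with $\sigma$ ranging over skeletons of height $T$ and $N$ uniform in $\cN_{\sigma,z}$,
$$\Phi_T=\sum_\sigma\cL_\sigma[X]\prod_\ell\frac{q^{\binom{\alpha_\ell}2}t^{\ell\alpha_\ell}}{(q)_{\alpha_\ell}}\ \sum_z\ \prod_\ell\frac{\tau_\ell^{z_\ell}}{(q)_{z_\ell}}\ \EE\big[\phi(N)F_N[Y]\big].$$
\end{proposition}

\begin{proof}
We treat the part of degree $k$ in $Y$, in three steps.

\emph{Step 1: moves of lattices.} Let $O=\mathbb F_p[[\varepsilon]]$, and work with $O$-lattices in the space over $\mathbb F_p((\varepsilon))$ with basis $v_0,\dots,v_k$. Put
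$$C=\bigoplus_iOv_i,\qquad C_0=Ov_0+\varepsilon C,\qquad V=C/C_0 .$$
A flag $\cY=(0=\cY_0\subseteq\dots\subseteq\cY_{d-1}=V)$ defines a chain of lattices $C_j$, for $j\in\frac1d\mathbb Z$. Here $C_{c/d}$ is the preimage of $\cY_c$, and $C_{j+1}=\varepsilon^{-1}C_j$. By the affine Bruhat decomposition, each lattice $L\supseteq C$ has a basis $\zeta_0,\dots,\zeta_k$ such that
$$C_j=\bigoplus_i\varepsilon^{\lceil j_i-j\rceil}O\zeta_i\quad\text{for all }j,$$
for a unique state $\{j_0,\dots,j_k\}$. We call this the $\cY$-state of $L$. It has exactly one particle of colour $0$, and the level of that particle does not depend on $\cY$. The other particles record the relative position of $\cY$ and the decreasing filtration of $V$ by the images of $C\cap\varepsilon^\ell L$. In particular their levels do not depend on $\cY$ either.

Let $L$ have $\cY$-state $A$. The lattices between $L$ and $\varepsilon^{-1}L$ correspond to the subspaces of $L/\varepsilon L$. The joint stabilizer of $L$ and the chain acts on $L/\varepsilon L$ through the full stabilizer of the increasing filtration by position. A coordinate subspace moves its own particles from $j$ to $j+1$. So the number of lattices realizing a given move is
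$$p^{\sum_{j>j'}r_j(A(j')-r_{j'})}\prod_j\qbin{A(j)}{r_j}_p
=p^{r(k+1-r)}\,q^{\sum_{j<j'}r_j(A(j')-r_{j'})}\prod_j\qbin{A(j)}{r_j}_q .$$
Hence \eqref{move} is this number times $(q^kx)^rp^{\binom r2}$.

For $L\subseteq L'$, let $\Psi(L,L')$ be the sum of $\prod_i(q^kx_i)^{r_i}p^{\binom{r_i}2}$ over the chains $L=L_0\subseteq\dots\subseteq L_l=L'$ with $\varepsilon L_i\subseteq L_{i-1}$, where $r_i=\dim L_i/L_{i-1}$. This does not involve $\cY$. We have shown that, for every $\cY$,
\begin{equation}\label{lattice}
\cT(A,A')=\sum_{L'\supseteq L\text{ with $\cY$-state }A'}\Psi(L,L').
\end{equation}

\emph{Step 2: summing over flags.} Fix $a_0=0$ and $T\ge a_1\ge\dots\ge a_k\ge0$, and let $L=\bigoplus\varepsilon^{-a_i}Ov_i$. Put $\tau^a=\prod_{i\ge1}\tau_{a_i}$, and let $(q)_a=\prod_\ell(q)_{\#\{i\ge1:\,a_i=\ell\}}$.

For $L'\supseteq L$ of colength $n$, let $\bar A$ and $\bar A'$ be the states of $L$ and $L'$ for the trivial flag $0\subseteq V$. They determine the $f_\ell$, and whether the pair is connected of height $T$. We keep only those $L'$ for which it is. Let $\cF^\ell\subseteq\cG^\ell$ be the images in $V$ of $C\cap\varepsilon^\ell L$ and $C\cap\varepsilon^\ell L'$. Define the space of matrices $N$ and the function $\phi$ from these filtrations as above. We claim that the terms of $\Phi_T$ whose non-root particles start on the levels $a_1,\dots,a_k$ sum to
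\begin{equation}\label{average}
\frac{\tau^a}{(q)_a}\sum_{L'}q^{\delta(\bar A,\bar A')-\delta(\bar A,\bar A)}\,\Psi(L,L')\,\EE\big[\phi(N)F_N[Y]\big].
\end{equation}

To see this, expand $F_N$ as a sum over flags $\cY$. Fix $\cY$ and $L'$, and let $A,A'$ be the $\cY$-states of $L,L'$. Write $N$ using a basis adapted to $\cG$ and $\cY$ in the source, and a basis adapted to $\cF$ and $\cY$ in the target. The entry from $\ell'+c'/d\in A'$ to $\ell+c/d\in A$ is free when $\ell\ge\ell'$. The flag $\cY$ is stable when the free entries with $c>c'$ vanish. Now
\begin{equation}\label{ceil}
\max\Big(0,\Big\lceil\ell-\ell'+\frac{c-c'}d\Big\rceil\Big)=\max(0,\ell-\ell')+\chi(\ell\ge\ell',\ c>c'),
\end{equation}
where $\chi$ is $1$ if its condition holds and $0$ otherwise. So $\cY$ is stable with probability $q^{\delta(A,A')-\delta(\bar A,\bar A')}$.

Given this event, the $N_\ell$ are independent. The row of $N_\ell$ indexed by $j\in A$ has one free entry for each particle of $A'$ in $[j,\ell+1)$. Apply Proposition~\ref{ferrers} to the transpose of $N_\ell$, listing the particles of $A$ in decreasing order. Since $q^{\beta_\ell}=u_\ell q^{f_\ell-1}$, where $f_T=0$, the conditional mean of $\phi$ is
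$$\prod_{j=\ell+c/d>0}(u_\ell q^{f(j)};q)_{A(j)} .$$

These quantities depend only on $A$ and $A'$. So \eqref{lattice} sums over $L'$ and produces $\cT(A,A')$. The flags $\cY$ for which $L$ has state $A$ form one orbit of the stabilizer of $\cF$. By \eqref{ceil}, the size of this orbit is $q^{\delta(\bar A,\bar A)-\delta(A,A)}(q)_a/(q)_A$. Multiplying these factors gives the term of $\Phi_T$ indexed by $(A,A')$. This proves the claim.

\emph{Step 3: regrouping.} Now group the lattices $L'$ in \eqref{average} by their state for the one complete flag $\cY^*_i=\langle v_1,\dots,v_i\rangle$. With $\epsilon=1/(k+1)$, the lattice $L$ has state $A^*=\{a_i+i\epsilon\}$. The lattice $L'$ has state $A^{**}=\{a_i+b_i+i\epsilon\}$ for some $b_0,\dots,b_k\ge0$ with sum $n$.

Every $\cF^\ell$ is a member of $\cY^*$. So a basis adapted to $\cY^*$ and $\cG$ is adapted to $\cF$ as well, and it is indexed by the intervals $[a_i,a_i+b_i]$ with $i\ge1$. Thus the expectation in \eqref{average} depends only on these intervals. By \eqref{lattice} and Proposition~\ref{states}, the sum of $\Psi(L,L')$ over the group is $q^{\delta(A^*,A^*)-\delta(A^*,A^{**})}$ times the LLT polynomial of the list $((a_i,b_i))$. By \eqref{ceil}, the total exponent of $q$ is
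$$\#\{1\le i<i':a_{i'}\ge a_i\}-\#\{1\le i<i':a_{i'}\ge a_i+b_i\}=\#\{1\le i<i':a_i=a_{i'},\ b_i>0\}.$$

Deleting the pairs with $b_i=0$ leaves a skeleton $\sigma$. Let $z_\ell$ be the number of deleted pairs with $a_i=\ell$. The LLT polynomial is $\cL_\sigma$, and the expectation depends only on $(\sigma,z)$. Summing the power of $q$ over the ways to reinsert the deleted pairs gives $\prod_\ell q^{\binom{\alpha_\ell}2}\qbin{\alpha_\ell+z_\ell}{z_\ell}_q$. Since $(q)_a=\prod_\ell(q)_{\alpha_\ell+z_\ell}$ and $\alpha_T=0$, the proposition follows.
\end{proof}

\section{The nilpotent terms}

The matrices in Proposition~\ref{separate} need not be nilpotent. Their invertible parts produce exactly the factors we must divide by.

\begin{proposition}\label{fitting}
For $q=1/p$ and a skeleton $\sigma$ of height $T$,
$$\sum_z\prod_\ell\frac{\tau_\ell^{z_\ell}}{(q)_{z_\ell}}\,\EE[\phi(N)F_N]=\prod_{\ell=0}^T\Omega[\tau_\ell Y]\cdot\sum_z\prod_\ell\frac{\tau_\ell^{z_\ell}}{(q)_{z_\ell}}\,\EE\big[\chi(N\text{ nilpotent})\,\phi(N)F_N\big].$$
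\end{proposition}

\begin{proof}
Let $G_z$ be the stabilizer of $\cF$ and $\cG$ in $GL(V)$. It is the unit group of the algebra in which the entry $(i,i')$ is free when each endpoint of the interval $i$ is at least the corresponding endpoint of $i'$. If $i$ or $i'$ is a point, this is also the condition for that entry to be free in $\cN_{\sigma,z}$. Hence
$$|G_z|=c_\sigma\,|\cN_{\sigma,z}|\prod_\ell(q)_{z_\ell},$$
with $c_\sigma$ independent of $z$. The left side of the proposition is therefore $c_\sigma$ times the sum of $\prod\tau_\ell^{z_\ell}\cdot\phi(N)F_N/|\Aut|$ over the isomorphism classes of quadruples $(V,\cF,\cG,N)$ whose intervals of positive length are those of $\sigma$.

Since $N\cG^\ell\subseteq\cF^\ell\subseteq\cG^\ell$, both filtrations are $N$-stable. So a quadruple is canonically the direct sum of a nilpotent one and an invertible one, and its automorphism group is the product of theirs. In the invertible summand $\cF=\cG$. This summand therefore consists of points, and $N$ acts on it by an arbitrary element of the parabolic subgroup fixing $\cF$. It does not affect $\coker N_\ell$. As $F_N$ is multiplicative, the sum factors. By \eqref{burnside}, the invertible quadruples contribute $\prod_\ell\Omega[\tau_\ell Y]$.
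\end{proof}

We now describe the objects of the final formula. Order the intervals of $(\sigma,z)$ by right endpoint and then by left endpoint, breaking ties in a fixed way, and number them $1,2,\dots$ in this order. The \emph{rows of level $\ell$} are $\beta_\ell$ dummy symbols followed by the intervals with right endpoint $\ell$.

A \emph{matching} $\pi$ is an injection that sends each interval with left endpoint $\ell$ to a row of level $\ell$. We require that $\pi$ be increasing on the points of each level, and that it send each point to a row preceding that point. Let $\inv(\pi)$ count the pairs consisting of an interval $i$ and a row of the same level as $\pi(i)$, such that the row comes after $\pi(i)$ and is not the image of an interval before $i$.

A matching has a board $\eta(\pi)$. If $\pi(i)$ is an interval, then $i$ is linked and $\eta_i=\pi(i)$. Otherwise $i$ is not linked, and $\eta_i$ is the number of intervals whose right endpoint is less than the left endpoint of $i$. Finally put
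$$\operatorname{st}(\sigma,z,\pi)=\inv(\pi)-z_T+\sum_\ell\Big(\binom{\alpha_\ell}2-\binom{z_\ell}2\Big),\qquad \area(\sigma,z)=\sum_\ell\ell(\alpha_\ell+z_\ell).$$

\begin{theorem}\label{formula}
With the sum taken over all skeletons $\sigma$, vectors $z$ and matchings $\pi$, and with $T$ the height of $\sigma$,
$$\sum_\gamma Q'_\gamma[Y]\,(\Delta'_{P_\gamma}e_n)[X]=\sum_{\sigma,z,\pi}\frac{q^{\operatorname{st}(\sigma,z,\pi)}\,t^{\area(\sigma,z)}}{\prod_\ell[\alpha_\ell]_q!}\ \cL_\sigma[X]\ \cJ_{\eta(\pi)}[Y]\prod_{\ell=1}^{T-1}\Omega[t^\ell Y].$$
For $\Delta_{P_\gamma}$ in place of $\Delta'_{P_\gamma}$, the last product starts at $\ell=0$.
\end{theorem}

\begin{proof}
In each degree in $Y$ the sum is finite, so it suffices to take $q=1/p$. Combine Propositions~\ref{rooted}, \ref{separate} and \ref{fitting}. The factor $\Omega[\tau_TY]$ cancels, and $\Omega[\tau_0Y]$ cancels on passing from $\Phi$ to $\Phi'$. We have $[z]_p!=q^{-\binom z2}(q)_z/(1-q)^z$. So it remains to prove that
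\begin{equation}\label{last}
\EE\big[\chi(N\text{ nilpotent})\,\phi(N)F_N\big]=\prod_\ell[z_\ell]_p!\,(1-q)^{\alpha_\ell+z_\ell}\sum_\pi q^{\inv(\pi)}\cJ_{\eta(\pi)}.
\end{equation}

Replace $N$ by its transpose, which is similar to it. The entry $(i,i')$ is now free when the right endpoint of $i$ is at most the left endpoint of $i'$. This matrix is block upper triangular. Its only nonzero diagonal blocks are those indexed by the points of one level, so it is nilpotent exactly when those blocks are.

Let $D_\ell$ be the matrix whose rows are the rows of level $\ell$ and whose columns are the intervals with left endpoint $\ell$. Its dummy rows are filled with new independent uniform entries, and its other entries are taken from $N$. The points are its first columns and its last rows. The number $\phi(N)$ is the conditional probability that every $D_\ell$ is injective.

For an injective matrix, define the \emph{pivot} of a column to be the earliest possible position of its last nonzero entry, after adding a combination of earlier columns. The pivots are distinct. Given the earlier columns, a uniform column has a prescribed unused row as its pivot with probability $(1-q)q^b$, where $b$ is the number of unused rows after that one. So a matching $\pi$ is the pivot map of the $D_\ell$ with probability $q^{\inv(\pi)}\prod_\ell(1-q)^{\alpha_\ell+z_\ell}$. In that case $N$ is strictly upper triangular.

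Conversely, suppose that $D_\ell$ is injective and its block of points is nilpotent. Let $Z$ be the span of the points of level $\ell$. We claim that exactly one complete flag $Z_\bullet$ of $Z$ has the property that, in a basis adapted to it, the pivots of the points satisfy the conditions for a matching.

Write the restriction of $D_\ell$ to $Z$ as $D:Z\to U_b\oplus Z$, where $0=U_0\subset\dots\subset U_b$ is the coordinate flag on the remaining rows. Put $U_{b+i}=U_b\oplus Z_i$. The conditions say that $Z_i$ is the $i$-th distinct nonzero member of the chain $D^{-1}U_0\subseteq D^{-1}U_1\subseteq\cdots$, and that it occurs no later than $D^{-1}U_{b+i-1}$. This determines the flag recursively. The recursion succeeds for two reasons. By injectivity, the dimensions in the chain grow by at most one at a time. By nilpotence, $D^{-1}(U_b\oplus Z_{i-1})$ strictly contains $Z_{i-1}$ as long as $Z_{i-1}\ne Z$. This proves the claim.

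Changing the basis of $Z$ preserves both the distribution of the matrices and $F_N$. We may therefore assume that each of these flags is the coordinate flag, at the cost of the factor $\prod_\ell[z_\ell]_p!$.

Finally, condition on the pivot map $\pi$ and on the columns before column $i$, and let $\ell$ be the left endpoint of $i$. Column $i$ of $D_\ell$ is distributed as a uniform combination of the earlier columns of $D_\ell$, plus an independent uniform vector whose last nonzero entry is in row $\pi(i)$. Subtract the same combination from column $i$ of $N$. The entries in the rows with right endpoint less than $\ell$ remain independent and uniform. So the hypothesis of Proposition~\ref{bump} holds for the board $\eta(\pi)$, and the conditional mean of $F_N$ is $\cJ_{\eta(\pi)}$. This proves \eqref{last}.
\end{proof}

For example, when $n=2$ only two skeletons have a matching. The skeleton $((0,2))$ requires $z=0$ and contributes $W_2[X]\,\Omega[tY]$. The skeleton $((0,1),(0,1))$ has one matching for each $(z_0,z_1)$, which contributes $q^{z_0}t^{z_1}W_{11}[X]\,Q'_{(1+z_0+z_1)}[Y]$. Thus
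$$\Delta'_{P_{(k)}}e_2=t^kW_2+\frac{q^k-t^k}{q-t}\,W_{11}.$$

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c(q,t)$ be the coefficient of $W_\lambda$ in $\Delta_{P_\gamma}e_n$ or in $\Delta'_{P_\gamma}e_n$. We first check that $c\in\mathbb Z[q,t]$. The sum \eqref{star} has finitely many nonzero terms in each degree, and its fractions are $q$-binomial coefficients. The $Q'_\gamma$ and the $W_\lambda$ are bases over $\mathbb Z[q]$, so $c\in\mathbb Z[q^{\pm1},t]$. By \eqref{mac1} there is no pole along $q=0$, because $w_\nu(0,t)\ne0$.

In Theorem~\ref{formula}, expand $\cL_\sigma$ by Proposition~\ref{llt}. Expand the product in $Y$ by the Pieri rule $h_rQ'_\mu=\sum_\nu\psi_{\nu/\mu}(q)Q'_\nu$, in which each $\psi_{\nu/\mu}$ is a product of factors $1-q^i$ \cite[III.5]{Macdonald}. This writes each coefficient $g(q)=[t^j]\,c$ as a finite sum of terms that are strictly positive for $0<q<1$.

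So either $g=0$, or $g=q^a(1-q)^bg_1$ with $g_1\in\mathbb Z[q]$ positive on $[0,1]$. By P\'olya's theorem \cite[Section 2.24]{HLP}, for large $m$ the polynomial $g_1$ has positive coefficients in the basis $\{q^i(1-q)^{m-i}\}$. These coefficients are integers, since this is a $\mathbb Z$-basis of the polynomials of degree at most $m$. This proves the first statement. The second follows from $s_\nu=\sum_\gamma K_{\nu\gamma}(q)P_\gamma$, where the Kostka--Foulkes polynomials lie in $\mathbb N[q]$ \cite[III.6]{Macdonald}.
\end{proof}

\section{Further Comments}

Theorem~\ref{main} applies to $\nabla^re_n$ and to the functions $\Delta_{h_l}\Delta'_{e_k}e_n$ of the extended Delta theorem, since their eigenvalues are Schur positive functions of $B_\mu-1$. We finish by showing that two natural strengthenings of it are false.

\subsection{The interval is sharp}

The theorem implies that the coefficient of each $t^jW_\lambda$ is nonnegative for $0\le q\le1$. This fails at every other real $q$, already within the family $\Delta_{e_k}e_n$.

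By Theorem~\ref{ek}, the coefficient of $t^0W_{22}$ in $\Delta_{e_1}e_4$ is $q$, and it comes from the list $((0,2),(0,2))$. This excludes $q<0$.

The coefficient of $t^5W_{32}$ in $\Delta_{e_5}e_5=\nabla e_5$ is $1-q^2$, which excludes $q>1$. To see this, note that five Dyck paths of size $5$ have area $5$. Three of them have three north steps on one diagonal. Their matrices have nullity at least three, so they do not contribute to $W_{32}$. The other two have the vertical segments $((0,1),(0,3),(2,1))$ and $((0,3),(2,1),(0,1))$. Their LLT polynomials are $W_{311}+(1-q)W_{32}$ and $q$ times this. The example also shows that the semiring $\mathbb N[q,1-q,t]$ cannot be replaced by $\mathbb N[q,t]$.

\subsection{Other inputs}

At $q=1$ the operator $\Delta_F$ acts on a product through the coproduct of $F$. Hence $\Delta_{m_\gamma}e_\mu$ is $e$-positive there for every $\mu$. One might hope that Theorem~\ref{main} likewise holds with $e_n=W_{(n)}$ replaced by any $W_\mu$. It does not. We have \cite{BGHT}
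$$(1-M\Delta_{e_1})G=[u^0]\ G[X+M/u]\,\Omega[-uX].$$
At $q=t=0$ this operator, conjugated by $\omega$, is Bernstein's operator $s_\mu\mapsto s_{(0,\mu)}$. The Jacobi--Trudi determinant gives $s_{(0,3,3)}=s_{222}$. Therefore
$$\Delta_{e_1}W_{33}=W_{33}-W_{222}\qquad\text{at }q=t=0 .$$
We have not treated the other inputs considered at $q=1$ in \cite{IR}.

\end{document}
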